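# Double flavor violating top decays and two-loop Higgs effects in B mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Higgs mediated decays $t\to u_i\tau\mu$ ($u_i=u,c$) are reexamined in a Yukawa sector with dimension-six operators, without assuming CP conservation or equal couplings for $u$ and $c$. The two-loop contribution of the $H\bar u_{iL}t_R$ vertices to $B_d$ and $B_s$ mixing is calculated for arbitrary top, $W$ and Higgs masses. Its quadratic term contains no factor of $V_{td}$. As a result, an $H\bar u_Lt_R$ coupling at the LHC limit shifts the $B_d$ amplitude by about 11% for a new physics scale $\Lambda=1$ TeV. Barring cancellations, $B$ physics alone gives $Br(t\to u_LH)<2.2\,(1.4)\times10^{-4}$ at 95% C.L. for $\Lambda=1\,(3)$ TeV and any phase, while the best direct limit is $1.9\times10^{-4}$. A joint Gaussian analysis with collider data gives $Br(t\to u_L\tau\mu)<1.7\,(1.4)\times10^{-7}$. For arbitrary chirality it gives $1.9\times10^{-7}$ for $u$ and $3.4\times10^{-7}$ for $c$. The products of the best published limits are $2.9\times10^{-7}$ and $5.1\times10^{-7}$.

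## 1. Introduction

In the standard model (SM), neutral flavor changing decays of the top quark are unobservably rare, and those that also change lepton flavor are absent. Extended Yukawa sectors allow both. Fernández, Pagliarone, Ramírez-Zavaleta and Toscano [1] studied the Higgs mediated decay $t\to u_i\tau\mu$ with an effective Lagrangian and found that low-energy data allowed branching ratios of $10^{-5}$–$10^{-4}$. They constrained the quark vertex through $D^0$–$\bar D^0$ mixing, which involves only the product of the $Htu$ and $Htc$ couplings. They therefore took the two couplings to be equal, and also real.

Later analyses of meson mixing and electric dipole moments [2,3] likewise constrain products of two top couplings. These bounds disappear when a single chiral coupling is present. An individual coupling has been bounded from $Z\to c\bar c$, with the result $Br(t\to cH)<2.1\times10^{-3}$ [4]. A recent global study [5] notes that top flavor changing operators enter $B$ mixing through double insertions at two loops, and regards the effect as numerically insignificant.

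The present constraint on the cascade comes from the LHC. The best 95% C.L. limits are $Br(t\to uH)<1.9\times10^{-4}$, $Br(t\to cH)<3.4\times10^{-4}$ and $Br(H\to\tau\mu)<1.5\times10^{-3}$ [6–9]. Their products are

$$Br(t\to u\tau\mu)<2.9\times10^{-7},\qquad Br(t\to c\tau\mu)<5.1\times10^{-7}.\tag{1}$$

Dedicated searches for $t u_i\tau\mu$ interactions [10] assume contact operators and rely largely on single top production. Their limits do not carry over to a resonance.

In this paper we calculate the two-loop $B$ mixing amplitude and show that it is not negligible. The corresponding SM corrections are known [11], but we know of no earlier calculation of the terms derived here. They bound the $H\bar u_Lt_R$ coupling by itself, more strongly than any published direct search when $\Lambda\gtrsim1.4$ TeV. We then improve (1) by factors between 1.5 and 2.6. A factor of 1.5 comes from a joint treatment of the collider data. The rest comes from $B$ mixing and applies to a left-handed up quark.

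Section 2 introduces the Yukawa sector and Section 3 gives the decay rate. Section 4 contains the two-loop calculation and the bounds that follow from it. Section 5 presents the limits on $t\to u_i\tau\mu$ and the experimental outlook, and Section 6 concludes.

## 2. The effective Yukawa sector

As in [1], the up-type Yukawa interactions are

$$\mathcal L=-Y_{ij}\,\bar Q_i\tilde\Phi u_j-\frac{\alpha_{ij}}{\Lambda^2}(\Phi^\dagger\Phi)\,\bar Q_i\tilde\Phi u_j+{\rm H.c.},$$

with analogous terms for the leptons. In the unitary gauge and the mass basis, the SM interactions are supplemented by

$$\delta\mathcal L=-\Big(H+\frac{3H^2}{2v}+\frac{H^3}{2v^2}\Big)\,\Omega_{ij}\,\bar f_{iL}f_{jR}+{\rm H.c.},\qquad \Omega=\frac{v^2}{\sqrt2\Lambda^2}V_L\alpha V_R^\dagger .\tag{2}$$

In the quark sector we keep $\Omega_{ut},\Omega_{ct},\Omega_{tu},\Omega_{tc}$ as independent complex numbers. The vertex used in [1] is the special case $\Omega_{ij}=\Omega_{ji}$.

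All other quark operators are taken to vanish at the $\overline{\rm MS}$ scale $\mu=\Lambda$. This is the usual assumption behind indirect bounds, and it excludes cancellations against unrelated contributions to $B$ mixing.

## 3. The decay $t\to u_i\tau\mu$ at the Higgs resonance

The Higgs boson is lighter than the top quark and has $\Gamma_H/m_H\simeq3\times10^{-5}$, so the rate factorizes:

$$Br(t\to u_i\tau\mu)=Br(t\to u_iH)\,Br(H\to\tau\mu),$$

$$Br(t\to u_iH)=\frac{m_t}{32\pi\Gamma_t}\Big(1-\frac{m_H^2}{m_t^2}\Big)^2\big(|\Omega_{u_it}|^2+|\Omega_{tu_i}|^2\big)=0.26\,\big(|\Omega_{u_it}|^2+|\Omega_{tu_i}|^2\big).\tag{3}$$

Here we used $m_H=125.2$ GeV, the top pole mass 172.5 GeV and the Born width $\Gamma_t=1.48$ GeV. The coupling $\Omega_{u_it}$ produces a left-handed light quark, and $\Omega_{tu_i}$ a right-handed one.

## 4. Bounding the $Htu_i$ vertices from B mixing

For $j=d,s$, write the mixing amplitude as $M_{12}^j=M_{12}^{j,\rm SM}(1+\delta_j)$ and define

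$$r_j=\frac{v}{m_t}\,\frac{V_{uj}^*\Omega_{ut}+V_{cj}^*\Omega_{ct}}{V_{tj}^*}.\tag{4}$$

Because $V_{td}$ is small, the LHC limit on $t\to uH$ still allows $|r_d|=4.7$. We compute all two-loop terms of order $r_j$ and $r_j^2$, with the light quark masses and external momenta set to zero.

The remaining terms have no CKM enhancement of this kind. Those with a flavor changing vertex at the $b$ end of a quark line carry the factor $(v/m_t)\sum_{q=u,c}\Omega_{qt}^*V_{qb}$, which is at most about $10^{-2}$ for the couplings considered below. Invariance under rephasing of the massless $u_R$ and $c_R$ fields allows $\Omega_{tq}$ to appear only through $|\Omega_{tq}|^2$. Both classes are neglected.

### 4.1 The box diagram in a Higgs background

We work in the unitary gauge in $D=4-2\epsilon$ dimensions, omit the index $j$, and measure momenta in units of $m_W$. Let

$$x=\frac{m_t^2}{m_W^2},\qquad z=\frac{m_H^2}{m_W^2},\qquad \kappa=\frac{m_W^2}{16\pi^2v^2},$$

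and let $\lambda_0=V_{tj}^*V_{tb}$ be built from the unitary matrix in the Lagrangian. The SM box is proportional to

$$\int d^Dk\;[\gamma^\mu F\gamma^\nu]\otimes[\gamma^{\nu'}F\gamma^{\mu'}]\;W_{\mu\mu'}W_{\nu\nu'},\tag{5}$$

$$F(k)=\frac{\lambda_0\,x\,{\not k}}{k^2(k^2-x)},\qquad W_{\mu\nu}(k)=\frac{g_{\mu\nu}-k_\mu k_\nu}{k^2-1}.$$

Each bracket stands between left-handed spinors, and $F$ is the up-type propagator summed over flavors.

Every diagram containing $\Omega$ has a Higgs propagator. Tadpoles and the $H^2$ term in (2) only shift $v$ and the quark mass matrix, and are absorbed into the parameters. The double Higgs penguin vanishes by chirality. In all other two-loop diagrams, cutting the Higgs line leaves the box (5) with two Higgs legs. It is therefore enough to expand (5) to second order in a background field $H$ and contract the two fields.

One insertion, changing the loop momentum from $k$ to $p$, gives

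$$\delta F=\lambda_0x\,\frac Hv\left[\frac{r\,{\not p}}{p^2(k^2-x)}+\frac{{\not p}+{\not k}}{(p^2-x)(k^2-x)}\right],\qquad \delta W=\frac{2H}{v}\,W(p)W(k).\tag{6}$$

Two insertions on the same quark line give, at order $r$,

$$\delta^2F=r\,\frac{H^2}{v^2}\,F(k)\,\frac{{\not p}{\not k}+x}{p^2-x}.\tag{7}$$

After Wick rotation we set $s=-k^2$, $s'=-p^2$ and $w=-k\cdot p$. The contraction is then

$$\frac{H^2}{v^2}\to\kappa\int_pG,\qquad G=\frac1{s+s'-2w+z},\qquad \int_p=(\mu^2e^{\gamma_E})^\epsilon\int\frac{d^Dp_E}{\pi^{D/2}}.$$

### 4.2 The two-loop integrands

All Dirac strings reduce to $O=\gamma^\mu\otimes\gamma_\mu$ after averaging over the orientation of the pair $(k,p)$. We use $k^\alpha p^\beta\to g^{\alpha\beta}k\cdot p/D$ and

$$\gamma^\mu\gamma^\alpha\gamma^\nu\otimes\gamma_\nu\gamma_\alpha\gamma_\mu=4\,O,\qquad \gamma^\mu{\not p}{\not k}\otimes{\not k}{\not p}\gamma_\mu\to(k\cdot p)^2\,O.\tag{8}$$

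The first identity implies that the antisymmetric part of ${\not p}{\not k}$ does not contribute, which gives the second. Both hold in four dimensions. Section 4.3 shows that they are needed only in finite combinations.

Contracting $\gamma^\mu{\not p}\gamma^\nu\otimes\gamma^{\nu'}{\not q}\gamma^{\mu'}$ with $(g-pp)_{\mu\mu'}(g-kk)_{\nu\nu'}$ gives $O$ times

$$\begin{aligned}&k\cdot p\,(1-p^2-k^2+k^2p^2/D)&&\text{for }q=k,\\ &p^2-p^4-(k\cdot p)^2+k^2p^4/D&&\text{for }q=p.\end{aligned}\tag{9}$$

Define $n=1+2s+s^2/D$ and $\rho=1+s/D$. Setting $p=k$ in (9) reproduces the Inami–Lim function [12],

$$S_0=x^2\int_0^\infty\frac{n\,ds}{(s+x)^2(s+1)^2}.$$

When the Higgs line ends on a $W$ propagator, we let $p$ run in the vertex subdiagram. With $\theta=(s'-w^2/s)/(D-1)$, the two possible attachments reduce as

$$\gamma^\mu{\not p}\,(g-pp)_{\mu\alpha}\to\frac{k\cdot p}{k^2}\,(\gamma_\alpha{\not k}-p^2k_\alpha),$$

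$$(g-pp)_{\nu\alpha}\to(1+\theta)\,g_{\nu\alpha}-\frac{w^2/s-\theta}{s}\,k_\nu k_\alpha .$$

In each case the first term restores the one-loop string. The second produces the factor $(1-k^2)(1-k^2/D)=(1+s)\rho$.

The quantity $\lambda_0^2S_0$ is therefore replaced by

$$\lambda_0^2\Big\{S_0+\kappa x^2\int_k\int_pG\,\big[r^2N_Q+2r\,(N_1+N_2+N_3+N_4)\big]\Big\},\tag{10}$$

where

$$\begin{aligned}
N_Q&=\frac{w\,(1+s+\rho s')}{ss'(s+x)(s'+x)(s+1)(s'+1)},\\
N_1&=\frac{n\,(w-x)}{s(s+x)^2(s+1)^2(s'+x)},\\
N_2&=-\frac{2w\,[\,n+s'(1+s)\rho\,]}{ss'(s+x)^2(s+1)^2(s'+1)},\\
N_3&=-\frac{2\,[\,n(1+\theta)+(w^2/s-\theta)(1+s)\rho\,]}{s(s+x)(s+1)^2(s'+x)(s'+1)},\\
N_4&=\frac{w\,(1+s+\rho s')+s'+\rho s'^2+w^2}{s'(s+x)^2(s+1)(s'+x)(s'+1)}.
\end{aligned}\tag{11}$$

In $N_Q$ each quark line carries a flavor changing vertex. In the other terms only one line does, which accounts for the factor 2. The Higgs line then ends on the top quark of the same line ($N_1$), the $W$ at its outgoing end ($N_2$), the $W$ at its incoming end ($N_3$), or the top quark of the other line ($N_4$).

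### 4.3 Renormalization

Let $\Delta_a=yz+(1-y)a+y(1-y)s$ and $E=1/\epsilon+\ln\mu^2$. The integrals over $p$ are

$$\begin{aligned}
B_a&=\int_p\frac{G}{s'+a}=\int_0^1dy\,(E-\ln\Delta_a),\\
U_a&=\int_p\frac{G\,w}{s'+a}=s\int_0^1dy\,y\,(E-\ln\Delta_a),\\
T_a&=\int_p\frac{G\,\theta}{s'+a}=-\frac12\int_0^1dy\,\Delta_a\,(E+1-\ln\Delta_a),\\
L_a&=\int_p\frac{G\,(w^2/s-\theta)}{s'+a}=s\int_0^1dy\,y^2\,(E-\ln\Delta_a).
\end{aligned}\tag{12}$$

Further indices denote further denominators, so that $X_{ab}=(X_a-X_b)/(b-a)$ and $X_{01x}=(X_{01}-X_{1x})/x$.

**The CKM factor.** The same coupling corrects the decays from which $V_{ub}$ and $V_{cb}$ are extracted, an effect discussed in general in [13]. At zero momentum, the $t$–$q$ self-energy and the $HWt$ triangle shift the $b\to qW$ vertices by

$$\sum_{q=u,c}V_{qj}^*\,\delta V_{qb}=\lambda_0\,\kappa\, r\,K,\qquad K=\big[xB_x+2x(B+T)_{1x}\big]_{s=0}.$$

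The SM prediction uses $\lambda_j=-\sum_{q=u,c}V_{qj}^*(V_{qb}+\delta V_{qb})$, obtained from the measured elements by unitarity. Hence $\lambda_0^2=\lambda_j^2(1+2\kappa rK)$.

**The linear term.** Including this shift, the term of order $r$ is $2\lambda_j^2\kappa x^2r\,I_1$, with

$$I_1=\int_0^\infty f_1\,ds,\qquad f_1=\frac{nR_1+(1+s)R_2}{(s+x)^2(s+1)^2},\tag{13}$$

$$\begin{aligned}
R_1&=U_x-xB_x-2U_{01}-2(s+x)(B+T)_{1x}+K,\\
R_2&=-2\rho\,U_1-2\rho(s+x)L_{1x}+s\big[P+\rho B_x+(1-\rho)B_{1x}+s(T+L)_{01x}\big],\\
P&=(1+s)U_{01x}+\rho\,U_{1x}.
\end{aligned}$$

The divergent functions here are $B_a$, $U_a$ and $T_{1x}$, whose coefficients of $E$ are $1$, $s/2$ and $1/4$. The poles cancel:

$$R_1:\ \ \tfrac s2-x-\tfrac{s+x}2+\tfrac{3x}2=0,\qquad R_2:\ \ -\rho s+\rho s=0.$$

All of $R_1$ multiplies the one-loop Dirac string, so its pole cancels before (8) is applied. The other terms that require (8) converge by power counting.

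An overall divergence could come only from the region where $k$ and $p$ are both large. There, for any $D$, the leading terms of (11) combine into

$$G\sum_{i=1}^4N_i\to\frac{G\,(ws-ws'+ss'-2w^2)}{D\,s^3s'^2}=\frac1D\Big[\frac{w+s'}{s^3s'^2}-\frac{G}{s^3}\Big].$$

Both terms are scaleless integrals over $p$ and vanish. Thus $I_1$ is finite and can be evaluated at $D=4$.

As a check, take the gauge coupling to zero at fixed $v$. Using (16) below, $4(s+x)^2f_1$ becomes

$$K-x\Big(B_x+\frac{U_x}{s}\Big)-x(U_{0x}+sB_{0x})-z\big[B_0(s)-B_0(0)\big]-\frac{z(s+x)}{s}U_{0x}.$$

The same limit can be computed with Goldstone bosons in place of the $W$. The $\bar d_Lt_RG^-$ vertex is then multiplied by $1+rH/v+rH^2/2v^2$. The four terms after $K$ are obtained by attaching the Higgs line to the two top lines and the two Goldstone lines. The subtraction $B_0(0)$ comes from the $H^2$ terms in this vertex and in (2). The two calculations agree for every $s$.

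**The quadratic term.** This equals $\lambda_j^2\kappa x^2r^2J$, with $J=\int_kP/[s(s+x)(s+1)]$. There is no subdivergence. At large $s$,

$$\frac{P}{s+1}\to\frac1D\int_p\frac{Gw}{s'^2}=\frac1D\Big(\frac{\mu^2}{s}\Big)^\epsilon\big(1+2\epsilon+O(\epsilon^2)\big).$$

The measure of $\int_k$ supplies a factor $1+\epsilon$, and $1/D=(1+\epsilon/2)/4$ to this order. Since $\int_0^\infty ds\,s^{-2\epsilon}/(s+x)=x^{-2\epsilon}/(2\epsilon)+O(\epsilon)$, we find

$$J=\frac1{8\epsilon}+\frac14\Big(\ln\frac{\mu^2}{x}+\frac74\Big)+I_2,\qquad I_2=\int_0^\infty f_2\,ds,\qquad f_2=\frac1{s+x}\Big(\frac P{s+1}-\frac14\Big).\tag{14}$$

The pole renormalizes dimension-eight operators with four quark doublets and two Higgs doublets. With the boundary condition of Section 2, the result is

$$\boxed{\;\delta_j=C_1r_j+C_2r_j^2,\qquad C_1=\frac{2\kappa x^2}{S_0}I_1,\qquad C_2=\frac{\kappa x^2}{4S_0}\Big(\ln\frac{\Lambda^2}{m_t^2}+\frac74+4I_2\Big).\;}\tag{15}$$

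### 4.4 Values of the coefficients

With $E=0$ and $A_a=a(\ln a-1)$, the integrals (12) are given by

$$\begin{aligned}
B_a&=2-\tfrac12\ln(az)+\frac{a-z}{2s}\ln\frac az-\frac{\sqrt{(s+a+z)^2-4az}}{s}\,{\rm arccosh}\frac{s+a+z}{2\sqrt{az}},\\
B_0&=2-\ln z-(1+z/s)\ln(1+s/z),\\
2U_a&=(s+z-a)B_a+A_z-A_a,\\
2s\,(T+L)_a&=(s+z-a)U_a+sA_z,\\
3T_{1x}&=B_x-B_{1x}-(T+L)_{1x}+\tfrac12 .
\end{aligned}\tag{16}$$

We take the $\overline{\rm MS}$ mass $m_t=163.4$ GeV, so that $x=4.13$, $z=2.43$, $\kappa=6.75\times10^{-4}$ and $S_0=2.319$. The integrands are smooth in $\ln s$, and the trapezoidal rule on the points $s=4^k$ is sufficient. Applied to $S_0$, it reproduces four digits.

| $s$ | $R_1$ | $R_2$ | $sf_1$ | $sf_2$ |
|---|---|---|---|---|
| sum below 1/4 | | | −0.0003 | −0.0049 |
| 1/4 | −0.072 | −0.209 | −0.0031 | −0.0132 |
| 1 | −0.252 | −0.909 | −0.0251 | −0.0386 |
| 4 | −0.640 | −4.275 | −0.0719 | −0.0683 |
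| 16 | −0.623 | −19.38 | −0.0533 | −0.0589 |
| 64 | 1.293 | −77.7 | −0.0116 | −0.0295 |
| 256 | 5.37 | −297 | 0.0008 | −0.0114 |
| sum above 256 | | | 0.0027 | −0.0056 |

At large $s$ one has $s^2f_1\simeq1.12\ln s-6.3$ and $s^2f_2\simeq1.25-0.75\ln s$. Multiplying the column sums by $\ln4$ gives $I_1=-0.224$ and $I_2=-0.319$. Therefore

$$C_1=-2.2\times10^{-3},\qquad C_2=1.24\times10^{-3}\Big(\ln\frac{\Lambda^2}{m_t^2}+0.47\Big).\tag{17}$$

For $\Lambda=1$ TeV and $|r_d|=4.7$, the quadratic term has modulus 0.11. The enhancement by $|V_{td}|^{-2}$ offsets much of the extra loop factor.

The coefficient $C_1$ and the coefficient of the logarithm are scheme independent. The constant in $C_2$ is not, and higher logarithms have not been resummed. We therefore give the bounds for several values of $\Lambda$.

### 4.5 Bounding $\Omega_{ut}$ from the unitarity triangle

The observables are

$$\Delta M_j=\frac{G_F^2m_W^2}{6\pi^2}\,\eta_BS_0\,m_{B_j}f_{B_j}^2\hat B_j\,|\lambda_j|^2\,|1+\delta_j|,$$

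$$\phi_d=2\beta+\arg(1+\delta_d),\qquad \phi_s=-2\beta_s+\arg(1+\delta_s).$$

We use the following inputs, treat their errors as Gaussian and propagate them linearly.

- From [14]: $\Delta M_d=0.5065(19)$ ps$^{-1}$, $\Delta M_s=17.741(20)$ ps$^{-1}$, $f_{B_s}=230.1(1.2)$ MeV, $f_{B_s}/f_{B_d}=1.208(5)$, $\hat B_s=1.284(59)$, $\hat B_s/\hat B_d=1.015(21)$ and $|V_{us}|=0.2251$.
- From [15]: $|V_{ub}|=3.82(20)\times10^{-3}$ and $|V_{cb}|=41.1(1.2)\times10^{-3}$.
- From [16], with penguin corrections included: $\phi_d=45.7(1.1)^\circ$ and $\phi_s=-3.7(1.0)^\circ$.
- From [17]: $\eta_B=0.552$.
- $\gamma=64.2(2.0)^\circ$. This averages the LHCb value $63.2(2.3)^\circ$ [18], the Belle and Belle II value $78.6(7.3)^\circ$ quoted there, and $180^\circ-\alpha-\phi_d/2$ with $\alpha=94.9(4.7)^\circ$ [14]. None of the three depends on $\delta_d$.

We first set $\Omega_{ct}=0$, as the LHC collaborations do when quoting limits on $t\to uH$. Then $|r_s|=0.05|r_d|$ and $\delta_s$ is negligible.

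In this case $\Delta M_s$ gives $|V_{cb}|=41.8(1.0)\times10^{-3}$, whose average with the direct value is $41.5(8)\times10^{-3}$. The side $|V_{ud}V_{ub}/V_{cd}V_{cb}|$ of the triangle is $0.399(22)$. Together with $\gamma$, it predicts $2\beta=47.0^\circ$ and $|\lambda_d/\lambda_s|=0.2062$. The mass differences give $|\lambda_d/\lambda_s|\,|1+\delta_d|^{1/2}=0.2073(24)$. The measured deviation is thus

$$\hat\delta_d=(0.011\pm0.039)+i\,(-0.023\pm0.053),\tag{18}$$

with negligible correlation.

For a Gaussian measurement $X\pm\sigma$ of a nonnegative quantity, the 95% $CL_s$ limit [19] is

$$\mathcal U(X,\sigma)=X+\sigma\,\mathcal N^{-1}\big(1-0.05\,\mathcal N(X/\sigma)\big),\tag{19}$$

where $\mathcal N$ is the standard normal distribution function. It always exceeds $X+1.645\sigma$.

The projection of $\hat\delta_d$ on the direction of the true $\delta_d$ has mean $|\delta_d|$ and standard deviation at most 0.053. It never exceeds $|\hat\delta_d|$. Hence, for every phase and with at least 95% coverage,

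$$C_2|r_d|^2-|C_1||r_d|\le|\delta_d|<\mathcal U(0.025,\,0.053)=0.122 .\tag{20}$$

Equations (3) and (4) give $|\Omega_{ut}|=5.73\times10^{-3}|r_d|$ and $Br(t\to u_LH)=8.5\times10^{-6}|r_d|^2$. The resulting upper limits are:

| $\Lambda$ (TeV) | $10^3C_2$ | $\lvert r_d\rvert$ | $\lvert\Omega_{ut}\rvert$ | $Br(t\to u_LH)$ |
|---|---|---|---|---|
| 0.5 | 3.36 | 6.4 | 0.037 | $3.5\times10^{-4}$ |
| 1 | 5.08 | 5.1 | 0.029 | $2.2\times10^{-4}$ |
| 3 | 7.81 | 4.1 | 0.024 | $1.4\times10^{-4}$ |
| 10 | 10.8 | 3.5 | 0.020 | $1.0\times10^{-4}$ |

At $\Lambda=1$ TeV the bound lies between the CMS and ATLAS limits, $1.9\times10^{-4}$ and $2.6\times10^{-4}$. It is stronger than both for $\Lambda\gtrsim1.4$ TeV. The 3 TeV and 10 TeV rows are saturated by $|\alpha_{ut}|\simeq5$ and $50$, so the last one concerns strongly coupled theories.

### 4.6 Bounding $\Omega_{ut}$ and $\Omega_{ct}$ simultaneously

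If both couplings are present, $\Delta M_s$ cannot be used to fix $|V_{cb}|$. The same inputs then give $\hat\delta_d=0.044-0.032i$ and $\hat\delta_s=0.032-0.027i$. Their standard deviations are at most 0.088 and 0.075 in any direction.

Equation (19) yields $|\delta_d|<0.21$ and $|\delta_s|<0.18$, which hold jointly at 90% C.L. or more. For $\Lambda=1$ TeV this means $|r_d|<6.7$ and $|r_s|<6.1$. Inverting (4) and applying the triangle inequality gives

$$|\Omega_{ut}|<0.073,\qquad|\Omega_{ct}|<0.17,\tag{21}$$

for all phases. Thus $B$ mixing leaves no flat direction in these two couplings. The bounds (21) are weaker than the direct ones. They replace the low-energy estimate of order $10^2$ found in [1] for an individual $Htc$ coupling.

## 5. Results and discussion

### 5.1 Decay $t\to u_i\tau\mu$

We describe each collider search by a Gaussian measurement $X\pm\sigma$. The expected limit equals $1.96\sigma$, and the observed limit fixes $X$ through (19). This is an approximation to the experimental likelihoods. Correlations between the searches are neglected, and the top limits are applied to either chirality. In units of $10^{-4}$, with expected limits in parentheses:

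| Mode | ATLAS limit | $X\pm\sigma$ | CMS limit | $X\pm\sigma$ | Average |
|---|---|---|---|---|---|
| $t\to uH$ [6,7] | 2.6 (1.8) | $1.03\pm0.92$ | 1.9 (2.7) | $-1.48\pm1.38$ | $0.26\pm0.76$ |
| $t\to cH$ [6,7] | 3.4 (2.3) | $1.40\pm1.17$ | 3.7 (3.5) | $0.30\pm1.79$ | $1.07\pm0.98$ |
| $H\to\tau\mu$ [8,9] | 18 (9) | $10.4\pm4.6$ | 15 (15) | $0\pm7.7$ | $7.6\pm3.9$ |

Let $X_1,X_2$ be independent measurements of two branching ratios $\mathcal B_1,\mathcal B_2$, and define

$$q=\sum_{i=1,2}\big[\max\{0,(\mathcal B_i-X_i)/\sigma_i\}\big]^2 .$$

At the true values, each term vanishes with probability 1/2 and is otherwise distributed as $\chi_1^2$. This gives the standard one-sided distribution [20],

$$\Pr(q>c)=\tfrac12\Pr(\chi_1^2>c)+\tfrac14\Pr(\chi^2_2>c),$$

which equals 0.05 at $c=2.06^2$. Maximizing the product over the region $q\le c$ therefore gives a limit with at least 95% coverage:

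$$\mathcal B_1\mathcal B_2\le\max_{0\le\varphi\le\pi/2}\,(X_1+2.06\,\sigma_1\cos\varphi)(X_2+2.06\,\sigma_2\sin\varphi).\tag{22}$$

With the averages above, the maxima occur at $\varphi\simeq33^\circ$ for $u$ and $39^\circ$ for $c$. For any chirality and any phase,

$$Br(t\to u\tau\mu)<1.9\times10^{-7},\qquad Br(t\to c\tau\mu)<3.4\times10^{-7}.\tag{23}$$

If $\Omega_{ut}$ is the only flavor changing quark coupling, $B_d$ mixing provides a further measurement of $\mathcal B_1$. The variable ${\rm Re}(\hat\delta_d\,e^{-2i\arg r_d})-C_1{\rm Re}\,r_d$ is Gaussian, with mean $C_2|r_d|^2$ and standard deviation at most 0.053.

For every phase, its observed value is at most $|\hat\delta_d|+|C_1r_d|$. This does not exceed 0.035 in the resulting confidence region. We use this largest value, convert it to a branching ratio, and average it with the collider measurement. Equation (22) then gives:

| $\Lambda$ (TeV) | $B_d$ mixing ($10^{-4}$) | With LHC ($10^{-4}$) | Limit on $Br(t\to u_L\tau\mu)$ |
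|---|---|---|---|
| 1 | $0.59\pm0.89$ | $0.40\pm0.58$ | $1.7\times10^{-7}$ |
| 3 | $0.38\pm0.58$ | $0.34\pm0.46$ | $1.4\times10^{-7}$ |
| 10 | $0.28\pm0.42$ | $0.27\pm0.37$ | $1.1\times10^{-7}$ |

Already at 1 TeV, the error from $B_d$ mixing is as small as that of the full ATLAS combination. These limits are 1.7 to 2.6 times stronger than (1). They lie about three orders of magnitude below the maximum $1.4\times10^{-4}$ of [1], although most of that larger difference is due to the LHC data.

### 5.2 Decay through a lighter scalar

The quadratic term does not involve the $HWW$ or $H\bar tt$ couplings. It therefore applies to any real scalar $S$ with the vertex $\Omega_{ut}S\bar u_Lt_R$. The scalar mass enters only through the angular average

$$\langle wG\rangle=\Big\langle\frac{2w^2}{(s+s'+z)^2-4w^2}\Big\rangle,$$

which is positive and decreases with $z$. The rest of $N_Q$ is positive, and the subtraction in (14) does not depend on $z$. Hence $C_2$ increases as the scalar becomes lighter.

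Suppose that $S$ is the only scalar with flavor changing couplings, that $m_b\ll m_S\le m_H$, and that $S$ does not couple to $\bar tt$ or $WW$. The linear term is then absent. For $\Lambda\ge1$ TeV, (20) gives $|\Omega_{ut}|<0.028$ and

$$Br(t\to u_LS\to u_L\tau\mu)\le Br(t\to u_LS)<9.2\times10^{-4}\,\big(1-m_S^2/m_t^2\big)^2 .$$

Unlike a direct search, this bound does not depend on how $S$ decays.

### 5.3 Experimental outlook

The errors in (18) are dominated by $|V_{ub}|$ and $\gamma$. For LHCb Upgrade II and an upgraded Belle II, Ref. [17] projects errors of $0.25^\circ$ on $\gamma$, 1% on $|V_{ub}/V_{cb}|$ and 0.002 on $\sin2\beta$. The projected error on the relevant lattice ratio is about 0.4%.

Both errors in (18) would then fall to about 0.01, provided penguin corrections are controlled at that level. Agreement with the SM would give $Br(t\to u_LH)\lesssim4\times10^{-5}$ for $\Lambda=1$ TeV. If $t\to uH$ is observed instead, (15) offers a test of the chirality of the coupling and a measurement of its phase. The decay rate provides neither.

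## 6. Conclusions

A single $H\bar u_Lt_R$ coupling modifies $B_d$ mixing at two loops according to (15). The linear term is finite once the CKM matrix is defined from measured decays. The quadratic term dominates because it is free of $V_{td}$ and logarithmically enhanced.

In the absence of cancellations, the resulting low-energy bound matches the LHC limits for $\Lambda$ near 1 TeV and improves on them at higher scales. It requires neither CP conservation nor a second flavor changing coupling. The opposite chirality receives no such enhancement, and for the charm quark the direct searches remain stronger.

Within a Gaussian treatment of the data, the Higgs mediated branching ratios are below $1.9\times10^{-7}$ for $t\to u\tau\mu$ and $3.4\times10^{-7}$ for $t\to c\tau\mu$. For a left-handed up quark, the limit falls from $1.7\times10^{-7}$ to $1.1\times10^{-7}$ as $\Lambda$ rises from 1 to 10 TeV.

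## References

1. A. Fernández, C. Pagliarone, F. Ramírez-Zavaleta and J. J. Toscano, arXiv:0911.4995.
2. R. Harnik, J. Kopp and J. Zupan, arXiv:1209.1397.
3. M. Gorbahn and U. Haisch, arXiv:1404.4873.
4. F. Larios, R. Martínez and M. A. Pérez, arXiv:hep-ph/0412222; H. Hesari, H. Khanpour and M. Mohammadi Najafabadi, arXiv:1508.07579.
5. S. Kala and S. Nandi, arXiv:2602.10201, Section 3.1.1.
6. ATLAS Collaboration, arXiv:2404.02123.
7. CMS Collaboration, arXiv:2407.15172.
8. ATLAS Collaboration, arXiv:2302.05225.
9. CMS Collaboration, arXiv:2105.03007.
10. ATLAS Collaboration, arXiv:2403.06742; CMS Collaboration, arXiv:2504.08532.
11. P. Gambino, A. Kwiatkowski and N. Pott, Nucl. Phys. B 544 (1999) 532.
12. T. Inami and C. S. Lim, Prog. Theor. Phys. 65 (1981) 297.
13. S. Descotes-Genon, A. Falkowski, M. Fedele, M. González-Alonso and J. Virto, arXiv:1812.08163.
14. M. Bona et al. (UTfit Collaboration), arXiv:2212.03894.
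15. S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.
16. K. De Bruyn, R. Fleischer and E. Malami, arXiv:2505.06102; values as quoted in R. Fleischer, arXiv:2609.29314.
17. J. Charles et al., arXiv:2006.04824.
18. LHCb Collaboration, arXiv:2611.26449.
19. A. L. Read, J. Phys. G 28 (2002) 2693; G. Cowan, K. Cranmer, E. Gross and O. Vitells, arXiv:1007.1727.
20. A. Kudô, Biometrika 50 (1963) 403.
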